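\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cG}{\mathcal{G}}
\allowdisplaybreaks

\title{A short proof of the distance and resistance asymptotics\\
for the four-dimensional random walk trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shiraishi and Watanabe proved that the expected graph distance and the expected
effective resistance between the endpoints of an $n$-step random walk trace in
$\mathbb{Z}^4$ are asymptotic to constant multiples of $n(\log n)^{-1/2}$, with
relative error $O((\log n)^{-\delta})$ for some $\delta>0$. We give a short
proof from textbook estimates. It works for every $\delta<1/2$.
\end{abstract}

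\section{Introduction}

Consider a simple random walk $S$ on $\mathbb{Z}^4$ with $S(0)=0$. The sites and
edges that it uses between times $s$ and $t$ form a connected graph $\cG_{s,t}$.
We write $D_n$ for the graph distance between $0$ and $S(n)$ in $\cG_{0,n}$, and
$R_n$ for the effective resistance between these points when every edge of
$\cG_{0,n}$ has resistance one.

Burdzy and Lawler \cite{BL} conjectured that in four dimensions both quantities
fall short of linear growth by a power of $\log n$. Shiraishi \cite{Sh} found the
power, showing that $E(R_n)=n(\log n)^{-1/2+o(1)}$. Shiraishi and Watanabe
\cite{SW} then obtained the sharp asymptotics, which Adhikari, Okada and
Shiraishi \cite{AOS} use as an input to their stable limit theorem for $D_n$ and
$R_n$. The purpose of this paper is to give a simpler proof of the theorem of
\cite{SW}, in the following form.

\begin{theorem}\label{main}
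There are constants $0<c_{\mathrm{res}}\le c_{\mathrm{gra}}<\infty$ such that,
for every $\delta\in(0,\frac12)$ and all $n\ge2$,
\begin{align*}
E(R_n)&=c_{\mathrm{res}}\,n(\log n)^{-\frac12}
        \big\{1+O\big((\log n)^{-\delta}\big)\big\},\\
E(D_n)&=c_{\mathrm{gra}}\,n(\log n)^{-\frac12}
        \big\{1+O\big((\log n)^{-\delta}\big)\big\}.
\end{align*}
\end{theorem}

In \cite[Theorem 1.1]{SW} this is stated for some $\delta>0$, and the proof there
gives $\delta=1/100$.

Let us describe the argument. Write $\psi(n)$ for $E(D_n)/n$ or $E(R_n)/n$. We
keep the plan of \cite{Sh,SW}, which is to establish
\begin{equation}\label{goal}
\psi(2n)=\psi(n)\Big\{1-\frac{\log2}{2\log n}
   +O\big((\log n)^{-1-\delta}\big)\Big\}.
\end{equation}
We also keep their explanation of \eqref{goal}: when two walks of $n$ steps are
joined, the distance lost is about $\psi(n)$ times the duration of the longest
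loop created.

To justify this, \cite{SW} conditions on the pair of time blocks that closes the
loop, and shows that cut times and typical distances survive the conditioning.
That requires a sharp non-intersection estimate for three walks, a variance bound
for $D_n$, the decoupling of eleven events, and Lawler's cut time asymptotics and
freezing lemma \cite{La92}. None of these is used here. They are replaced by
three observations.
\begin{itemize}
\item The loss has a deterministic upper bound in terms of the last time at which
each walk meets the other (Lemma \ref{glue}). So there is no need to find cut
times near the ends of the loop.
\item It suffices to bound distances along the walk from above, and Doob's
inequality does this for all time intervals at once (Lemma \ref{linear}). The one
lower bound that we need, on the distance between the endpoints, then follows by
comparing means.
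\item The sum of the Green function along a walk has a martingale square function
that is bounded by a multiple of the sum itself. It is therefore concentrated in
every $L^q$ (Lemma \ref{green}). Intersections at atypical points can then be
discarded by a union bound, and the strong Markov property gives sharp
intersection estimates directly (Proposition \ref{inter}).
\end{itemize}

Several ingredients have precedents. Comparing an intersection probability with
an expected number of intersections, through the Green function summed along the
path, is Lawler's method; see \cite[Chapters 3 and 4]{La91} and
\cite[Section 10.1]{LL}. The mean and variance of that sum, and the classical
bound in Corollary \ref{nonint}, are in \cite{La91}. Long range intersection
estimates with error terms are proved in \cite[Section 5.2]{LSW} and
\cite[Proposition 2.3]{SW}. Upper bounds by sums over independent blocks appear
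in \cite{Sh} and \cite[Lemma 3.4]{SW}. Adhikari and Okada \cite{AO} use capacity
to decouple distances from intersections, which is the role of Proposition
\ref{inter}(iii). We prove everything that we need beyond the standard facts
listed in Section \ref{notation}.

Section \ref{estimates} contains the notation and the intersection estimates.
Section \ref{proof} derives \eqref{goal} and Theorem \ref{main}.

\section{Notation and estimates}\label{estimates}

\subsection{Notation}\label{notation}

Fix $\delta\in(0,\frac12)$. The positive constants $c,C$ and those implicit in
$O(\cdot)$ may depend on $\delta$ and may differ between occurrences. Time
intervals consist of integers, and $S[s,t]=\{S(j):s\le j\le t\}$. We write
$\|\cdot\|_q$ for the $L^q$ norm and $E(W;H)$ for $E(W\mathbf{1}_H)$.

Let $p_j(x)=P(S(j)=x)$, $G(x)=\sum_{j\ge0}p_j(x)$ and $a=4/\pi^2$. We have
$p_j(0)=0$ for odd $j$, and the local central limit theorem
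\cite[Theorem 1.2.1]{La91} gives
\begin{equation}\label{lclt}
\sup_x p_j(x)\le C(1+j)^{-2},\qquad
p_j(0)=2aj^{-2}+O(j^{-3})\quad\text{for even }j\ge2.
\end{equation}
Consequently, for $r\ge1$,
\begin{equation}\label{tail}
\sum_{j\ge r}\sup_x p_j(x)\le\frac Cr,\qquad
\sum_{j\ge r}p_j(0)=\frac ar+O(r^{-2}).
\end{equation}
The expansion $G(x)=\frac{2}{\pi^2}|x|^{-2}+O(|x|^{-4})$
\cite[Theorem 4.3.1]{LL} implies that, for all neighbours $x,y$,
\begin{equation}\label{G}
c(1+|x|)^{-2}\le G(x)\le C(1+|x|)^{-2},\qquad
|G(x)-G(y)|\le C(1+|x|)^{-3}.
\end{equation}
We use Doob's $L^2$ maximal inequality and Burkholder's inequality \cite{Bu}. The
latter says that martingale differences $\xi_k$ satisfy
$\|\sum_k\xi_k\|_{2q}^2\le C_q\|\sum_k\xi_k^2\|_q$ for $q\ge1$.

Throughout, $\rho$ stands either for graph distance or for effective resistance.
For a finite connected graph $\Gamma$ and a nonempty set $A$ of vertices,
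$\rho_\Gamma(x,A)$ is computed after identifying $A$ to a single vertex, keeping
parallel edges. We need the following facts, for which see \cite[Chapter 2]{LP}.
The function $\rho_\Gamma$ is a metric. It does not increase when the graph is
enlarged or vertices are identified, and it is additive for graphs joined in
series at one vertex. Resistance is at most distance. Finally, let $g_A(u,v)$ be
the expected number of visits to $v$ by simple random walk on $\Gamma$ from $u$
before it hits $A$, divided by the degree of $v$. When $\rho$ is resistance,
\begin{equation}\label{gA}
g_A(v,u)=g_A(u,v)\le g_A(v,v)=\rho_\Gamma(v,A).
\end{equation}

\subsection{Long range intersection}\label{lri}

We begin with the concentration estimate.

\begin{lemma}\label{green}
Let $Y_r=\sum_{k=0}^rG(S(k))$. For $r\ge2$ and $q\ge1$,
\[
E(Y_r)=a\log r+O(1),\qquad \|Y_r-E(Y_r)\|_{2q}\le C_q\sqrt{\log r}.
\]
\end{lemma}

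\begin{proof}
Since $E(G(S(k)))=\sum_{j\ge k}p_j(0)$, the first claim follows from
\eqref{tail}. Put $h_s(x)=\sum_{j=0}^sE(G(x+S(j)))$. For neighbours $x,y$,
\eqref{G} gives
\[
|h_s(x)-h_s(y)|\le C\sum_{z\in\mathbb{Z}^4}(1+|z|)^{-2}(1+|x+z|)^{-3}
\le C(1+|x|)^{-1};
\]
for the last step, split the sum at $|z|=|x|/2$ and $|z|=2|x|$. In the natural
filtration $(\mathcal F_k)$, the martingale $E(Y_r\mid\mathcal F_k)$ has
differences
\[
\xi_k=h_{r-k}(S(k))-E\big(h_{r-k}(S(k))\mid\mathcal F_{k-1}\big),
\qquad 1\le k\le r.
\]
Thus $\xi_k^2\le C(1+|S(k-1)|)^{-2}\le CG(S(k-1))$, and so
$\sum_k\xi_k^2\le CY_r$. By Burkholder's inequality, the finite number
$v=\|Y_r-E(Y_r)\|_{2q}$ satisfies
\[
v^2\le C_q\|Y_r\|_q\le C_q\big(E(Y_r)+v\big).
\]
Solving this inequality for $v$ proves the second claim.
\end{proof}

From now on, $n$ is a sufficiently large power of two. We set
\[
L=\log n,\qquad \ell=\lceil nL^{-1/2}\rceil,\qquad
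m=\text{the largest power of two not exceeding }nL^{-6}.
\]
Let $S^1,S^2$ be independent copies of $S$. A pair $(i,j)$ is an
\emph{intersection} if $S^1(i)=S^2(j)$. Define
\begin{align*}
\tau_1&=\max\{0\le i\le n:S^1(i)\in S^2[0,n]\},\\
\tau_2&=\max\{0\le j\le n:S^2(j)\in S^1[0,n]\},\\
M&=\max\{i+j:(i,j)\in[\ell,n]^2\text{ is an intersection}\},
\end{align*}
with $M=0$ if the last set is empty. The loss will be bounded above through
$\tau_1+\tau_2$ and below through $M$.

\begin{proposition}\label{inter}
The following estimates hold.
\begin{itemize}
\item[\rm(i)] $\displaystyle E(\tau_1+\tau_2)\le\frac{n\log2}{L}\,(1+CL^{-\delta})$.
\item[\rm(ii)] $\displaystyle E(M)\ge\frac{n\log2}{L}\,(1-CL^{-\delta})$.
\item[\rm(iii)] If $W\in[0,n]$ is a function of just one of the two walks, then
\[
E(W;M>0)\le CL^{-1/2}E(W)+CnL^{-4}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Extend $S^1$ to negative times by a further independent walk. A pair $(i,j)$ with
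$j\ge0$ is then an intersection with probability $p_{|i|+j}(0)$. By \eqref{lclt},
\begin{equation}\label{sum}
\sum_{i,j=0}^n(i+j)\,p_{i+j}(0)
=\sum_{r=0}^{2n}r\big(1+\min\{r,2n-r\}\big)p_r(0)=2an\log2+O(L).
\end{equation}
Indeed, up to $O(L)$, the terms with $r\le n$ contribute $an$ and the others
contribute $a\int_n^{2n}(2n-r)r^{-1}dr=an(2\log2-1)$.

For $0\le i\le n$, let
\[
U_i(r)=\sum_{|k|\le r}G\big(S^1(i+k)-S^1(i)\big).
\]
Call $i$ \emph{good} if $|U_i(r)-2aL|\le L^{1-\delta}$ for both $r=m$ and $r=n$,
and \emph{bad} otherwise. This depends only on $S^1$. The variable $U_i(r)+G(0)$
is the sum of two copies of $Y_r$, and $\log m=L+O(\log L)$. Hence Lemma
\ref{green} and Markov's inequality give
\[
P(i\text{ is bad})\le C_qL^{-q(1-2\delta)}\le CL^{-10}
\]
for a large enough $q$. Let $B$ be the number of intersections $(i,j)$ with
$i\in[0,n]$ bad and $j\ge m$. Conditioning on $S^1$ and using \eqref{tail}, we
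get
\begin{equation}\label{bad}
E(B)\le(n+1)\cdot CL^{-10}\cdot\frac Cm\le CL^{-4}.
\end{equation}

\medskip\noindent\emph{Proof of} (i).
For $m\le t\le n$, let $H_t$ be the event that there is an intersection
$(i,j)\in[0,n]\times[t,n]$ with $i$ good. Let $N_t$ be the number of all
intersections in $[-m,n+m]\times[t,n+m]$. Condition on $S^1$, and stop $S^2$ at
the first $j$ for which $H_t$ is realized. The walk is then at $S^1(i)$ for a
good $i$. By the strong Markov property and \eqref{tail}, the conditional
expectation of $N_t$ at this time is at least
\[
\sum_{|k|\le m}\sum_{s=0}^m p_s\big(S^1(i+k)-S^1(i)\big)
\ge U_i(m)-C\ge2aL-L^{1-\delta}-C.
\]
Therefore
\begin{equation}\label{hit}
P(H_t\mid S^1)\le\frac{1+CL^{-\delta}}{2aL}\,E(N_t\mid S^1).
\end{equation}
An intersection $(i,j)$ is counted by at most $j$ of the variables $N_t$, so
\[
\sum_{t=m}^nE(N_t)\le\sum_{i=-m}^{n+m}\sum_{j=0}^{n+m}j\,p_{|i|+j}(0)
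=an\log2+O(mL).
\]
Here the square $[0,n]^2$ contributes half of \eqref{sum}, by symmetry. The other
pairs lie in $3m$ rows and columns, each of which contributes $O(L)$ because
$jp_{|i|+j}(0)\le C(1+|i|+j)^{-1}$. Since
$\{\tau_2\ge t\}\subset H_t\cup\{B\ge1\}$, we obtain
\[
E(\tau_2)\le m+nE(B)+\sum_{t=m}^nP(H_t)\le\frac{n\log2}{2L}\,(1+CL^{-\delta}).
\]
As $\tau_1$ has the same law as $\tau_2$, this proves (i).

\medskip\noindent\emph{Proof of} (ii).
For $r\ge1$, let $K_r$ count the intersections $(i,j)\in[\ell,n]^2$ with $i$ good
and $i+j\ge r$. Condition on $S^1$, and stop $S^2$ at the first $j$ that occurs
in such a pair. The walk is again at $S^1(i)$ for a good $i$, and no pair has
been counted earlier. The conditional expectation of $K_r$ at this time is thus
at most $\sum_{k=0}^nG(S^1(k)-S^1(i))\le U_i(n)$. Since $K_r\ge1$ implies
$M\ge r$, it follows that
\[
E(K_r)\le(2aL+L^{1-\delta})\,P(M\ge r).
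\]
Summing over $r$ gives
\[
(2aL+L^{1-\delta})\,E(M)\ge\sum_{i,j=\ell}^n(i+j)\,p_{i+j}(0)-2nE(B).
\]
The sum on the right differs from \eqref{sum} by at most
\[
C\sum_{i=0}^{\ell-1}\sum_{j=0}^n\frac1{1+i+j}\le C\ell\log\frac{2n}{\ell}
\le CnL^{-\delta}.
\]
Together with \eqref{bad}, this proves (ii).

\medskip\noindent\emph{Proof of} (iii).
By symmetry, we may take $W$ to be a function of $S^1$. From \eqref{tail},
$E(N_\ell\mid S^1)\le Cn/\ell\le CL^{1/2}$. Hence \eqref{hit} gives
$P(H_\ell\mid S^1)\le CL^{-1/2}$. Since $\{M>0\}\subset H_\ell\cup\{B\ge1\}$,
\[
E(W;M>0)\le E\big(W\,P(H_\ell\mid S^1)\big)+nE(B)
\le CL^{-1/2}E(W)+CnL^{-4}.\qedhere
\]
\end{proof}

The next bound is crude, but it will be enough to turn additive errors into
relative ones.

\begin{corollary}\label{nonint}
Let $q_n=P(S^1[0,n]\cap S^2[1,n]=\emptyset)$. Then $q_n\ge c/L$.
\end{corollary}

\begin{proof}
By Proposition \ref{inter}(i), we have $\tau_1+\tau_2\le n/2$ with probability at
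least $1/2$. On this event, taking $j=\tau_2$ produces an intersection
$(i,j)\in[0,n/2]^2$ such that
\[
S^1[i,i+n/2]\cap S^2[j+1,j+n/2]=\emptyset.
\]
By the Markov property, a fixed pair is an intersection of this kind with
probability $p_{i+j}(0)\,q_{n/2}$. Hence
$\frac12\le q_{n/2}\sum_{i,j=0}^{n/2}p_{i+j}(0)\le CLq_{n/2}$. Now replace $n$ by
$2n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We treat distance and resistance together, writing
\[
X_{s,t}=\rho_{\cG_{s,t}}(S(s),S(t)),\qquad \psi(t)=\frac{E(X_{0,t})}{t}.
\]
The triangle inequality and monotonicity give
\begin{equation}\label{subadd}
X_{s,u}\le X_{s,t}+X_{t,u},\qquad 0\le X_{s,t}\le t-s\qquad(s\le t\le u).
\end{equation}
Each $k\in[0,n-1]$ with $S[0,k]\cap S[k+1,n]=\emptyset$ gives an edge of
$\cG_{0,n}$ that separates $0$ from $S(n)$, and these edges are distinct. So
$X_{0,n}$ is at least the number of such $k$. Viewing the walk from $S(k)$, we see
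that each $k$ has this property with probability at least $q_n$. Corollary
\ref{nonint} therefore gives
\begin{equation}\label{apriori}
c/L\le\psi(n)\le1.
\end{equation}

\subsection{Preliminary lemmas}

The first lemma bounds the loss when two graphs are joined.

\begin{lemma}\label{glue}
Let $\Gamma_1,\Gamma_2$ be finite connected graphs, let $A$ be their set of
common vertices, and suppose that $o\in A$. For vertices $x_1$ of $\Gamma_1$ and
$x_2$ of $\Gamma_2$,
\[
\rho_{\Gamma_1}(o,x_1)+\rho_{\Gamma_2}(o,x_2)-\rho_{\Gamma_1\cup\Gamma_2}(x_1,x_2)
\le\max_{v\in A}\rho_{\Gamma_1}(o,v)+\max_{v\in A}\rho_{\Gamma_2}(o,v).
\]
\end{lemma}

\begin{proof}
Identifying $A$ to one vertex puts the two graphs in series, so
\[
\rho_{\Gamma_1\cup\Gamma_2}(x_1,x_2)\ge\rho_{\Gamma_1}(x_1,A)+\rho_{\Gamma_2}(x_2,A).
\]
It remains to check that, in either graph $\Gamma$,
\[
\rho_\Gamma(o,x)\le\rho_\Gamma(x,A)+\max_{v\in A}\rho_\Gamma(o,v).
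\]
For distance, this is the triangle inequality. For resistance, start a walk on
$\Gamma$ at $x$ and apply the strong Markov property when it hits $A$. This gives
\[
g_{\{o\}}(x,x)\le g_A(x,x)+\max_{v\in A}g_{\{o\}}(v,x),
\]
and \eqref{gA} finishes the proof.
\end{proof}

The second lemma bounds every $X_{s,t}$ by a linear function of $t-s$.

\begin{lemma}\label{linear}
There is a random variable $Z\ge0$, determined by $S$, such that
$E(Z)\le CnL^{-3}$ and
\[
X_{s,t}\le\psi(m)(t-s)+Z\qquad\text{for all }0\le s\le t\le n.
\]
\end{lemma}

\begin{proof}
The variables $X_{(j-1)m,jm}$ are independent, take values in $[0,m]$ and have
mean $m\psi(m)$. Put
\[
Q_k=\sum_{j=1}^k\big(X_{(j-1)m,jm}-m\psi(m)\big),\qquad
Z=2m+2\max_{0\le k\le n/m}|Q_k|.
\]
Any interval $[s,t]$ consists of consecutive full blocks $[(j-1)m,jm]$ and at
most $2m$ further steps. So \eqref{subadd} gives the bound on $X_{s,t}$. By
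Doob's inequality, $E(Z)\le2m+4\sqrt{nm}\le CnL^{-3}$.
\end{proof}

\subsection{Comparing $\psi(n)$ and $\psi(2n)$}

A superscript $1$ or $2$ indicates that an object is built from $S^1$ or $S^2$.
Let $\Gamma_k=\cG^k_{0,n}$ for $k=1,2$, and define the loss
\[
\Delta=X^1_{0,n}+X^2_{0,n}-\rho_{\Gamma_1\cup\Gamma_2}\big(S^1(n),S^2(n)\big)\ge0.
\]
The reversal of $S^1[0,n]$ followed by $S^2[0,n]$ is, up to translation, a simple
random walk of $2n$ steps. Hence
\begin{equation}\label{loss}
E(\Delta)=2n\{\psi(n)-\psi(2n)\}.
\end{equation}
In particular, $\psi$ is nonincreasing along powers of two.

\begin{proposition}\label{upper}
We have
\[
\psi(n)-\psi(2n)\le\frac{\log2}{2L}\,\psi(m)\,(1+CL^{-\delta})+CL^{-3}.
\]
\end{proposition}

\begin{proof}
For $k=1,2$, every common vertex $v$ of $\Gamma_1$ and $\Gamma_2$ equals $S^k(t)$
for some $t\le\tau_k$. Thus
$\rho_{\Gamma_k}(0,v)\le X^k_{0,t}\le\psi(m)\tau_k+Z^k$, and Lemma \ref{glue}
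gives
\[
\Delta\le\psi(m)(\tau_1+\tau_2)+Z^1+Z^2.
\]
Take expectations, and use \eqref{loss} and Proposition \ref{inter}(i).
\end{proof}

This upper bound already shows that $\psi(m)$ and $\psi(n)$ are close.

\begin{lemma}\label{slow}
We have $0\le\psi(m)-\psi(n)\le C\psi(n)(\log L)^2/L$.
\end{lemma}

\begin{proof}
The first inequality is monotonicity. The list $m,2m,4m,\dots,n/2$ has
$O(\log L)$ members, and the logarithm of each lies in $[L/2,L]$. Apply
Proposition \ref{upper} with each member in place of $n$, bounding $\psi$ by $1$
on the right, and add the results. With \eqref{apriori}, this gives
\[
\psi(m)\le\psi(n)+C(\log L)/L\le C\psi(n)\log L.
\]
Substituting this bound into Proposition \ref{upper} and using \eqref{apriori}
again, we find that
\[
\psi(2n)\ge\psi(n)\{1-C(\log L)/L\}
\]
for every large power of two $n$. Applying this successively at
$m,2m,\dots,n/2$ yields $\psi(n)\ge\psi(m)\{1-C(\log L)^2/L\}$.
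\end{proof}

We turn to the matching lower bound.

\begin{proposition}\label{lower}
We have
\[
\psi(n)-\psi(2n)\ge\frac{\log2}{2L}\,\psi(n)\,(1-CL^{-\delta}).
\]
\end{proposition}

\begin{proof}
For $k=1,2$, let $W^k=\max\{n\psi(m)-X^k_{0,n},0\}$, which lies in $[0,n]$. The
variable $n\psi(m)-X^k_{0,n}+Z^k$ is nonnegative by Lemma \ref{linear}, so it is
at least $W^k$. Lemma \ref{slow} and \eqref{apriori} then give
\begin{equation}\label{W}
E(W^k)\le n\{\psi(m)-\psi(n)\}+CnL^{-3}\le Cn\psi(n)(\log L)^2/L.
\end{equation}

On the event $\{M>0\}$, choose an intersection $(i,j)\in[\ell,n]^2$ with
$i+j=M$. The triangle inequality through the point $S^1(i)=S^2(j)$, followed by
Lemma \ref{linear}, shows that
\begin{align*}
\Delta&\ge\big(X^1_{0,n}-X^1_{i,n}\big)+\big(X^2_{0,n}-X^2_{j,n}\big)\\
&\ge\psi(m)M-W^1-W^2-Z^1-Z^2.
\end{align*}
Off this event we use $\Delta\ge0$. By Proposition \ref{inter}(ii), (iii) and
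\eqref{W},
\begin{align*}
E(\Delta)&\ge\psi(m)E(M)-E(W^1+W^2;M>0)-CnL^{-3}\\
&\ge\frac{n\log2}{L}\,\psi(n)\,(1-CL^{-\delta})
   -Cn\psi(n)\frac{(\log L)^2}{L^{3/2}}-CnL^{-3}.
\end{align*}
The last two terms are $O(n\psi(n)L^{-1-\delta})$, because $\delta<\frac12$ and
$\psi(n)\ge c/L$. The claim now follows from \eqref{loss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{upper} and \ref{lower}, Lemma \ref{slow} and \eqref{apriori}
give \eqref{goal} for all large $n=2^k$. That is,
\[
\log\psi(2^{k+1})-\log\psi(2^k)=-\frac1{2k}+O(k^{-1-\delta}).
\]
The sequence $\log\psi(2^k)+\frac12\log(k\log2)$ therefore has increments
$O(k^{-1-\delta})$. It converges to a finite limit, which we call $\log c_\rho$,
with error $O(k^{-\delta})$. Thus $0<c_\rho<\infty$, and along powers of two,
\begin{equation}\label{dyadic}
\psi(n)=c_\rho L^{-1/2}\{1+O(L^{-\delta})\}.
\end{equation}

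For an arbitrary large integer $t$, let $n$ be the power of two with
$n/2<t\le n$. By \eqref{subadd}, $X_{0,t}\ge X_{0,n}-X_{t,n}$, so Lemma
\ref{linear} gives
\[
n\psi(n)-(n-t)\psi(m)-E(Z)\le E(X_{0,t})\le t\psi(m)+E(Z).
\]
By Lemma \ref{slow} and \eqref{apriori}, both sides equal
$t\psi(n)\{1+O(L^{-\delta})\}$. Since $\log t=L+O(1)$, \eqref{dyadic} yields
\[
E(X_{0,t})=c_\rho\,t(\log t)^{-1/2}\big\{1+O\big((\log t)^{-\delta}\big)\big\}.
\]
Enlarging the implicit constant covers the finitely many remaining $t\ge2$. The
two choices of $\rho$ give $c_{\mathrm{res}}$ and $c_{\mathrm{gra}}$. Being
limits, they do not depend on $\delta$, and $R_t\le D_t$ implies
$c_{\mathrm{res}}\le c_{\mathrm{gra}}$.
\end{proof}

\end{document}
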